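# Strategyproof facility location with predictions in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planner places a facility in $\mathbb R^d$ using strategic reports and a prediction of the optimal location. The best trade-off between consistency and robustness was known only in the plane, and only for anonymous mechanisms. For total distance, we identify optimal mechanisms in every dimension and determine the exact dimension-free trade-off among all deterministic strategyproof mechanisms. For maximum distance, we determine the trade-off among anonymous mechanisms. The main step extends the planar theorem of Kim and Roush (1984) to all dimensions: with at least three agents, every continuous anonymous strategyproof rule is a coordinate-wise median with phantom voters. The proof builds on the monotonicity under common translations discovered by Jia (2026).

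## 1. Introduction

### The problem

Let $E=\mathbb R^d$, with Euclidean norm $|\cdot|$. A rule $f:E^n\to E$ is *strategyproof* (SP) if
$$|x_i-f(x)|\le |x_i-f(a,x_{-i})|\qquad\text{for all }x,i,a.$$
It is *anonymous* if it is symmetric in the reports, and *unanimous* if $f(a,\dots,a)=a$ for all $a$. All rules in this paper are deterministic.

Write $\mathrm{SC}(x,y)=\sum_i|x_i-y|$. The *ratio* of $f$ at $x$ is $\mathrm{SC}(x,f(x))/\min_y\mathrm{SC}(x,y)$, with $0/0=1$. A bounded ratio forces unanimity.

A *mechanism* chooses an SP rule for each prediction $\pi\in E$. For $1\le\gamma,\beta<\infty$, it is a *$(\gamma,\beta)$-mechanism* if

- its ratio is at most $\gamma$ whenever $\pi$ is an optimal location (*consistency*), and
- its ratio is always at most $\beta$ (*robustness*).

The problem, introduced by Agrawal, Balkanski, Gkatzelis, Ou and Tan [A], is to find the achievable pairs $(\gamma,\beta)$.

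For $\mathbf c\in[0,1)^d$, define a mechanism $M_{\mathbf c}$ as follows. Put $q_j=\lfloor(1+c_j)n/2\rfloor+1$. In coordinate $j$, project $\pi_j$ onto the interval between the $q_j$-th largest and the $q_j$-th smallest report. This is the weighted median in which the prediction has weight $c_jn$, with ties broken toward the prediction. It is anonymous and SP. When all $c_j$ equal $c$, it is the mechanism $\mathrm{CMP}(c)$ of [A], up to rounding and tie-breaking.

### Previous results

**In the plane**, $\mathrm{CMP}(c)$ has consistency $\sqrt{2+2c^2}/(1+c)$ and robustness $\sqrt{2+2c^2}/(1-c)$, and this is optimal among anonymous mechanisms [A]. The lower bound rests on the planar characterization of anonymous SP rules [KR, PSS]. Randomization can improve the trade-off [B].

**In arbitrary dimension**, Gravin and Jia [GJ] showed that $\mathrm{CMP}(c)$ has consistency at most $\Phi(c)$ and robustness at most $\Phi(-c)$, where
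$$
\Phi(t)=\begin{cases}\dfrac{\sqrt{2(3+2t)^{3/2}-10t-8}}{1+t},&-1<t\le\frac12,\\[2mm] \sqrt{2/(1+t)},&\frac12\le t<1.\end{cases}
$$
To our knowledge, it was open for every $d\ge3$ whether other mechanisms give a better trade-off.

**Without predictions**, Jia [J] proved that $\Phi(0)=\sqrt{6\sqrt3-8}$ is the best ratio uniform in $n$ and $d$. Lin [L] determined the planar optimum for each $n$ without anonymity. Jia classifies anonymous rules that are translation-equivariant and have bounded individual influence. He reduces to that case by translating the profile to infinity. This reduction moves the profile away from the prediction, so it loses consistency.

### New results

**Theorem 1 (optimal mechanisms).** Fix any $d$.

(a) If there is an anonymous $(\gamma,\beta)$-mechanism for some $n\ge3$, then some $M_{\mathbf c}$ is a $(\gamma,\beta)$-mechanism for that $n$.

(b) If there are $(\gamma,\beta)$-mechanisms, anonymous or not, for infinitely many $n$, then a single $M_{\mathbf c}$ is a $(\gamma,\beta)$-mechanism for every $n$.

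**Theorem 2 (the trade-off).**

(a) $(\gamma,\beta)$-mechanisms exist for all $n$ and $d$ if and only if
$$\gamma\ge\Phi(c)\quad\text{and}\quad\beta\ge\Phi(-c)\qquad\text{for some }c\in[0,1).$$

(b) If they exist for infinitely many $n$ in one dimension $d\ge2$, then $\gamma\ge\sqrt{2+2c^2}/(1+c)$ and $\beta\ge\sqrt{2+2c^2}/(1-c)$ for some $c\in[0,1)$. Thus the planar lower bound of [A] holds without anonymity.

**Theorem 3 (maximum distance).** Replace $\mathrm{SC}$ by $\max_i|x_i-y|$, and let $n\ge\max(3,d+1)$. Every anonymous mechanism with consistency below $2$ has robustness at least $1+\sqrt d$. This robustness is attained with consistency $1$.

The case $d=2$ of Theorem 3 is due to [A].

All three theorems rest on a characterization. Call $f$ a *phantom median* if, in some orthonormal basis,
$$f(x)_j=\operatorname{med}(x_{1j},\dots,x_{nj},\alpha_{0j},\dots,\alpha_{nj})$$
for constants $\alpha_{ij}\in[-\infty,\infty]$, called phantoms.

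**Theorem 4 (characterization).** Let $n\ge3$ and $d\ge1$. A rule is continuous, anonymous and SP if and only if it is a phantom median. Consequently, every unanimous anonymous SP rule is a phantom median.

This was known for $d=1$ [M] and $d=2$ [KR, PSS]. For $d\ge3$ it was known under the two additional hypotheses of [J].

The bound $n\ge3$ is needed. For a self-dual cone $K$, the rule $b+P_K(a-b)$ is anonymous and SP, where $P_K$ is the nearest-point projection. For a circular cone in $\mathbb R^3$ it is not a phantom median. The study of such two-agent rules goes back to Laffond; see [BLL].

For fixed $d\ge3$, Theorem 1 reduces the trade-off to the family $M_{\mathbf c}$. We do not give a closed formula for that fixed-dimensional curve.

### Method and credit

Jia's normalization rests on the fact that $v\mapsto v-f(x_1+v,\dots,x_n+v)$ is a monotone map. He uses this to take a limit at infinity. We use it at finite points, where it divides the range of a two-agent rule into boxes. An induction on $n$ then gives Theorem 4, without using his classification.

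To remove anonymity, we adapt Jia's extraction argument so that it preserves consistency. We also use the reflection argument of Goel and Hann-Caruthers [GH]. The upper bound in Theorem 2(a) is due to [GJ]; we include a short proof for our rounding convention. Our hard profiles adapt those of [GJ] and [A].

## 2. Tools

For a closed convex set $M$, let $N_M(y)$ be its outward normal cone at $y$. For a profile $x$, write $x+v=(x_1+v,\dots,x_n+v)$.

Let $f$ be continuous and SP. The following facts are standard; see [J, §2.3]. Each *menu* $M=\{f(a,x_{-i}):a\in E\}$ is closed and convex, and $f(a,x_{-i})=P_Ma$. The range $C$ of $f$ is closed and convex, and $f(a,\dots,a)=P_Ca$. Hence $f$ is $1$-Lipschitz in each report, and
$$f(x)=y\ \Longrightarrow\ f\big((y+t_i(x_i-y))_i\big)=y\qquad(t_1,\dots,t_n\ge0).\tag{1}$$

Moulin [M] proved that an anonymous rule on the line that is SP for all single-peaked preferences is a phantom median. A rule whose responses are projections onto intervals is SP for all such preferences. This gives:

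**(M)** If $f$ is continuous, anonymous and SP, and in some orthonormal basis each $f(x)_j$ depends only on $x_{1j},\dots,x_{nj}$, then $f$ is a phantom median.

We use three further results of [J].

**(J1)** [J, Theorem 7.1] An SP rule with convex range is continuous. In particular, unanimous SP rules are continuous.

**(J2)** [J, Lemma 2.7] A continuous SP rule satisfies $|f(x)-f(x')|\le\sqrt d\,\max_i|x_i-x_i'|$.

**(J3)** [J, Lemma 9.2] Given a finite set $\mathcal T\subset E^m$, numbers $\sigma,\delta,\eta\in(0,1)$ and $\beta<\infty$, there is $B$ with the following property. Let $f$ be an SP rule for $N>B$ agents with ratio at most $\beta$. One can fix at most $B$ agents at $0$ so that, for every $x\in\mathcal T$, the outcome $Y$ of the following experiment satisfies $\mathbb E|Y-\mathbb EY|^2\le\eta$. The other agents report independently. With probability $1-\delta$, an agent reports a uniformly chosen $x_i$ plus noise from a fixed smooth density supported in the ball of radius $\sigma$. Otherwise it reports a standard Gaussian vector.

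The next lemma is a form of the monotonicity in [J, Appendix A]. We give a direct proof.

**Lemma 5.** Let $f$ be continuous and SP, and put $\Delta=f(x+v)-f(x)$. Then $\langle v-\Delta,\Delta\rangle\ge0$. In particular, $|\Delta|\le|v|$.

*Proof.* Convolve $f$ with a nonnegative mollifier on $E^n$. Projections are monotone, so the smoothed map is monotone in each report. Each of its Jacobian blocks $D_i$ therefore satisfies $\langle D_iv,v\rangle\ge0$, and so does their sum. Integrating along $x+tv$ and letting the mollifier shrink gives
$$\langle f(x+v)-f(x),v\rangle\ge0\qquad\text{for all }x,v.$$

Now put $y=f(x)$, $w=v-\Delta$ and $x^t=(y+t(x_i-y))_i$. Applying (1) at $x$ and at $x+v$ gives $f(x^t)=y$ and $f(x^t+\Delta+tw)=y+\Delta$. Thus $\langle\Delta,\Delta+tw\rangle\ge0$ for all $t>0$. Let $t\to\infty$. ∎

### Cones

For a closed convex cone $K$, let $K^*=\{v:\langle v,p\rangle\ge0\text{ for all }p\in K\}$. Moreau's decomposition states that
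$$r=P_Kr-P_{K^*}(-r),$$
and that the two projections are orthogonal. If $K$ is *self-dual*, meaning $K=K^*$, then $K$ has nonempty interior, and $\langle v,p\rangle>0$ for $v\in\operatorname{int}K$ and $0\ne p\in K$.

A unit vector $e$ *splits* a self-dual cone $K$ if $e\in K$ and $p-\langle p,e\rangle e\in K$ for all $p\in K$. In that case $K=\mathbb R_+e\oplus(K\cap e^\perp)$.

Distinct splitting vectors $e,e'$ are orthogonal. Indeed, $s=\langle e,e'\rangle$ lies in $[0,1)$, and $0\le\langle e'-se,\,e-se'\rangle=s^3-s$.

## 3. Two agents

**Proposition 6.** Let $h:E^2\to E$ be continuous, anonymous and SP. At least one of the following holds.

(i) $h$ is a phantom median.

(ii) There are a subspace $V\ne\{0\}$ and a cone $L\subset V$, self-dual in $V$, such that $P_Vh(a,b)=P_Vb+P_L(a-b)$ for all $a,b$.

*Proof.* Let $C$ be the range of $h$. All menus lie in the affine hull of $C$, so the outcome depends only on the projections of the reports onto that hull. Both conclusions extend from the hull to $E$. We may therefore assume that $C$ has nonempty interior.

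**Step 1: monotone operators.** Let $U(a)=\{h(a,b):b\in E\}$. For $y\in C$, put
$$K(y)=\{p:h(y-p,y)=y\}=-N_{U(y)}(y).$$
The tangent cone of $U(y)$ at $y$ is then $K(y)^*$. Since $y\in U(a)$ exactly when $h(a,y)=y$,
$$U(a)=\{y\in C:y-a\in K(y)\}.\tag{2}$$

For $r\in E$ and $y\in C$, define
$$A_r(y)=\{w:h(y+w+r,\,y+w)=y\}.$$
The graph of $A_r$ is closed. By Lemma 5, $A_r$ is monotone: $\langle w'-w,y'-y\rangle\ge0$ whenever $w\in A_r(y)$ and $w'\in A_r(y')$. We claim that
$$-P_{K(y)^*}r\in A_r(y)\quad\text{and}\quad-P_{K(y)}r\in A_r(y).\tag{3}$$

Put $y_t=h(y+tr,y)=P_{U(y)}(y+tr)$. Applying (1) with both factors $1/t$ gives $(y-y_t)/t\in A_r(y_t)$. The vector $(y_t-y)/t$ is the projection of $r$ onto $(U(y)-y)/t$. As $t\downarrow0$, these sets increase to a dense subset of $K(y)^*$, so that vector tends to $P_{K(y)^*}r$. This proves the first inclusion. Anonymity gives $A_r(y)=A_{-r}(y)-r$, so the second follows from the first and Moreau's decomposition.

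A monotone operator on $\mathbb R^d$ has at most one value outside a Lebesgue null set [Z]. Applying this to every rational $r$ in (3), we find that $K(y)$ is self-dual for almost every $y\in C$. Call such points *good*.

**Step 2: cells.** For a self-dual cone $K$, define
$$R_K=\{y\in C:-P_Kr\in A_r(y)\text{ for all }r\}.$$
By Lemma 5, this is an intersection of fixed-point sets of nonexpansive maps, so it is closed and convex. Call it a *cell* if it has nonempty interior. By (3), every good point $y$ lies in $R_{K(y)}$.

Monotonicity gives
$$\langle w+P_Kr,\;y'-y\rangle\ge0\qquad(y\in R_K,\ y'\in C,\ w\in A_r(y')).\tag{4}$$
Consequently,
$$A_r(y')\subset-P_Kr+N_{R_K}(y')\qquad(y'\in R_K).\tag{5}$$
In particular, $A_r(y')=\{-P_Kr\}$ and $K(y')=K$ for $y'\in\operatorname{int}R_K$.

We next show that
$$(y-K)\cap C\subset R_K\qquad(y\in R_K\cap\operatorname{int}C).\tag{6}$$
The set on the left is convex with nonempty interior, so it suffices to treat a good point $y'$ with $y-y'\in\operatorname{int}K$. For $r\in K(y')$, (3) gives $-r\in A_r(y')$. Since $P_Kr-r=P_K(-r)$, inequality (4) becomes $\langle P_K(-r),y-y'\rangle\le0$. Hence $P_K(-r)=0$, that is, $r\in K$. So $K(y')\subset K$. Both cones are self-dual, so they are equal, and $y'\in R_K$.

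By (6), every good point of $\operatorname{int}C$ lies in a cell. Thus the cells cover a dense subset of $C$.

Finally, every cell $R=R_K$ satisfies
$$U(a)=(a+K)\cap R\qquad(a\in\operatorname{int}R).\tag{7}$$
By (2), the two sides agree inside $\operatorname{int}R$, so $U(a)$ has nonempty interior. Let $y$ be a good point of that interior. By (2) and (6), $a\in R_{K(y)}$. Since $A_r(a)=\{-P_Kr\}$ for all $r$, we get $K(y)=K$, and so $y\in R$. By density, $U(a)\subset R$. Both sides of (7) are now closed convex subsets of $R$ that contain $a$ and agree in $\operatorname{int}R$. They are therefore equal.

**Step 3: the shape of a cell.** Let $y$ be a boundary point of a cell $R=R_K$ at which there is a unique outward unit normal $\nu$. We show that $\nu$ or $-\nu$ splits $K$.

*Suppose that $y\in\operatorname{int}C$.* For $p\in K$, (6) gives $y-\varepsilon p\in R$ for small $\varepsilon>0$. Hence $\nu\in K^*=K$.

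Let $T=K(y)^*$. Taking $r=-p$ in the definition of $R_K$ shows that $K\subset K(y)$, so $T\subset K$. By (7) and continuity, $U(y)\subset R$, so its tangent cone $T$ lies in $\{v:\langle v,\nu\rangle\le0\}$. Since $\nu\in K$, it follows that $T\subset K\cap\nu^\perp$.

For $p\in K$, (3) and (5) give $P_Tp\in p+\mathbb R\nu$. Therefore $p-\langle p,\nu\rangle\nu=P_Tp\in K$, and $\nu$ splits $K$.

*Suppose that $y\in\partial C$.* A hyperplane supporting $C$ at $y$ also supports $R$, so $\nu\in N_C(y)$. Translate a profile with outcome $y$ by $t\nu$, where $t\ge0$. By Lemma 5, the change $\Delta$ in the outcome satisfies $|\Delta|^2\le t\langle\nu,\Delta\rangle\le0$. Together with (5), this gives $A_r(y)=-P_Kr+\mathbb R_+\nu$. Equivalently,
$$h(y+v_1,y+v_2)=y\iff v_2+P_K(v_1-v_2)\in\mathbb R_+\nu.$$

For $p\in K$, this condition holds at $(v_1,v_2)=(\nu-p,\nu)$. By (1), it still holds after $v_1$ is multiplied by $2$ or by $1/2$. Since $K$ is a cone, we obtain
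$$P_K(\nu-p)\in\mathbb R\nu\quad\text{and}\quad P_K(-\nu-p)\in\mathbb R\nu\qquad(p\in K).$$
Taking $p=0$ and using $\nu=P_K\nu-P_K(-\nu)$ shows that some $e\in\{\nu,-\nu\}$ lies in $K$. For small $p\in K$, we then have $P_K(e-p)=\lambda e$ with $\lambda>0$. By Moreau's decomposition, $\lambda e-(e-p)$ lies in $K\cap e^\perp$. This vector must be $p-\langle p,e\rangle e$. By scaling, $e$ splits $K$.

A closed convex set with nonempty interior is the intersection of its supporting halfspaces at points with a unique normal [R, Theorem 18.8]. Let $e_1,\dots,e_k$ be the splitting vectors of $K$, and write $y_j=\langle y,e_j\rangle$. We conclude that
$$R=\{y:\ell_j\le y_j\le u_j\text{ for }j\le k\},\qquad-\infty\le\ell_j<u_j\le\infty.$$

**Step 4: a cell with $k<d$.** Put $V=\{e_1,\dots,e_k\}^\perp$ and $L=K\cap V$. Then $L$ is self-dual in $V$, $P_VP_K=P_L$, and $R+V=R$.

If $y'=h(a,b)$, then $b-y'\in A_{a-b}(y')$. Letting $y$ range over a translate of $V$ in (4) shows that $b-y'+P_K(a-b)$ is orthogonal to $V$. This is (ii).

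From now on, assume that $k=d$ for every cell. Each cell is then a box, and its cone is the positive orthant of its basis.

**Step 5: all cells have the same axes.** We first check that $C\subset\{y:y_j\ge\ell_j\}$ for each cell $R$ and each $j$. Otherwise, start in the relative interior of the facet $y_j=\ell_j$ and move slightly toward a point of $C$ violating the inequality. The resulting point lies in $C\setminus R$ and is coordinate-wise below an interior point of $R$. This contradicts (6).

Let $R'$ be another cell, with basis $(e_i')$ and upper bounds $(u_i')$. For $(a,b)\in\Omega:=\operatorname{int}R\times\operatorname{int}R'$, equation (7) gives two formulas:
$$h(a,b)_j=\min\{\max(a_j,b_j),u_j\},$$
$$\langle h(a,b),e_i'\rangle=\min\{\max(\langle a,e_i'\rangle,\langle b,e_i'\rangle),u_i'\}.$$
Let $J$ index the vectors $e_j$ that are parallel to no $e_i'$, and define $J'$ symmetrically. These two families span the same subspace.

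We claim that $R'\subset\{y:y_j\ge u_j\}$ for $j\in J$. Otherwise some $b\in\operatorname{int}R'$ has $b_j<u_j$, and also $b_j>\ell_j$ because $b\in\operatorname{int}C$. The hyperplane $H=\{(a,b):a_j=b_j\}$ then meets $\Omega$. By the first formula, $h$ is nondifferentiable at every point of $H\cap\Omega$. By the second, $h$ is differentiable on $\Omega$ outside finitely many hyperplanes, none equal to $H$. This contradiction proves the claim. Symmetrically, $R\subset\{y:\langle y,e_i'\rangle\ge u_i'\}$ for $i\in J'$.

Take $(a,b)\in\Omega$ and $y=h(a,b)$. By (7), $y\in R\cap R'$. So $y_j=u_j$ for $j\in J$, and $\langle y,e_i'\rangle=u_i'$ for $i\in J'$. For $i\in J'$ and small $\varepsilon>0$, we have $y-\varepsilon e_i'\in R'$. The claim then gives $\langle e_i',e_j\rangle\le0$ for $j\in J$.

Thus $(-\langle e_i',e_j\rangle)_{i\in J',j\in J}$ is an orthogonal matrix with nonnegative entries, hence a permutation matrix. By the definition of $J$, this forces $J=\varnothing$.

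**Step 6: the coordinates separate.** The cones of all cells are now orthants of one basis. There are at most $2^d$ cells, so they cover $C$. As a convex finite union of boxes, $C$ is a polyhedron. Its boundary lies in finitely many hyperplanes perpendicular to the axes, so $C$ is a box.

Suppose that $y=h(a,b)$ and $y'=h(a',b')$, where $a_j=a_j'$ and $b_j=b_j'$ but $y_j<y_j'$. Choose $y_j<s<s'<y_j'$. Obtain $z$ from $y$ by changing coordinate $j$ to $s$, and $z'$ from $y'$ by changing it to $s'$. These points lie in $C$, hence in cells $R_K$ and $R_{K'}$.

Put $r=(a_j-b_j)e_j$. Projections onto orthants act coordinate-wise. Applying (4) to $z$ and $b-y\in A_{a-b}(y)$, and then to the primed points, gives
$$b_j+(P_Kr)_j\le y_j<y_j'\le b_j+(P_{K'}r)_j.$$
But monotonicity of $A_r$ at $z,z'$ gives $\big((P_Kr)_j-(P_{K'}r)_j\big)(s'-s)\ge0$, a contradiction.

So $h(a,b)_j$ depends only on $a_j,b_j$, and (M) gives (i). ∎

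## 4. Proof of Theorem 4

A phantom median is continuous and anonymous. It is SP because its response to each report is projection onto a box. The last sentence of the theorem follows from the first by (J1).

Let $f$ be continuous, anonymous and SP, with $n\ge3$. We use induction on $n$. For $z\in E$, let $g_z=f(\cdot,z)$ be the rule for the other $n-1$ agents.

**Every $g_z$ is a phantom median.** For $n\ge4$, this is the induction hypothesis. For $n=3$, we must exclude alternative (ii) of Proposition 6.

Suppose it holds for $g_z$, and take $0\ne p\in L$. The point $y=f(z-p,z-p,z)$ satisfies $P_V(z-y)=p$, so $\langle z-y,p\rangle>0$.

For $t>0$, the vector $g_z(z+tp,z)-g_z(z,z)$ has $V$-component $tp$ and norm at most $t|p|$, so it equals $tp$. By anonymity and the Lipschitz property,
$$m_t:=f(z-p,z-p,z+tp)=f(z,z,z+tp)+O(1)=tp+O(1)\qquad(t\to\infty).$$
Now $m_t$ lies in the third agent's menu against $(z-p,z-p)$, and $y$ is the projection of $z$ onto that menu. Hence $\langle z-y,m_t-y\rangle\le0$. This fails for large $t$.

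**The rules $g_z$ share a basis.** Choose a basis $\mathcal B_z$ for each $g_z$. Call a line $\mathbb Re$ *active at $z$* if $e$ or $-e$ belongs to $\mathcal B_z$ and the $e$-coordinate of $g_z$ is nonconstant.

Suppose $\mathbb Re$ is active at $z$. The menu
$$M=\{f(a,x_2,\dots,x_{n-1},z):a\in E\}$$
is a box in $\mathcal B_z$. Its side in direction $e$ depends only on the numbers $s_i=\langle x_i,e\rangle$. Since the $e$-coordinate of $g_z$ is symmetric and nonconstant, we can fix $s_2,\dots,s_{n-1}$ so that this side is not a point.

This side is not the whole line either. Its endpoints are consecutive entries in the sorted list of the $s_i$ and the phantoms, and that list contains the finite number $s_2$. Thus $M$ has a facet, relative to its affine hull, with normal $\pm e$.

By anonymity, $M$ is also a menu of $g_{x_2}$, so it is a box in $\mathcal B_{x_2}$. The facet normals of a box are axes along which it has positive length. Therefore $\mathbb Re$ is active at $x_2$. This holds for *every* $x_2$ in the hyperplane $\langle x_2,e\rangle=s_2$.

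So a line that is active somewhere is active on an entire hyperplane perpendicular to it. For two distinct such lines, the hyperplanes intersect. Both lines are active at a common point, and hence they are orthogonal.

Choose an orthonormal basis whose axes include all lines that are active somewhere. Every $g_z$ acts coordinate-wise in this basis. Thus $f(x)_j$ does not depend on $x_{ik}$ for $k\ne j$ and $i<n$. By anonymity, the same holds for $i=n$. Now apply (M). ∎

## 5. Proof of Theorem 1

The mechanism $M_{\mathbf c}$ commutes with simultaneous translation of the reports and the prediction. It therefore suffices to work with $\pi=0$.

**Lemma 7.** Let $f$ be unanimous, anonymous and SP, with $n\ge3$. There is $\mathbf c\in[0,1)^d$ with the following property. On every set of profiles invariant under orthogonal maps and positive dilations, the worst ratio of $M_{\mathbf c}$ is at most that of $f$.

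*Proof.* By Theorem 4, after an orthogonal change of coordinates, $f$ is a phantom median in the standard basis. The rule $f_0(x)=\lim_{t\downarrow0}f(tx)/t$ is obtained by moving the positive phantoms to $+\infty$ and the negative ones to $-\infty$. It is unanimous, and its worst ratio on an invariant set is at most that of $f$.

In coordinate $j$, let $f_0$ have $n+1-q^+$ phantoms at $+\infty$ and $n+1-q^-$ at $-\infty$. The others are $0$. Unanimity gives $q^\pm\le n$, and counting phantoms gives $q^++q^-\ge n+1$. Put
$$q_j=\max(q^+,q^-),\qquad c_j=(2q_j-1)/n-1\in[0,1).$$
Coordinate $j$ of $M_{\mathbf c}$ is the rule of the same form with parameters $(q_j,q_j)$. Medians are monotone in the phantoms, so it lies between the rules with parameters $(q^+,q^-)$ and $(q^-,q^+)$.

Conjugating $f_0$ by the reflection of coordinate $j$ exchanges $q^+$ and $q^-$. Hence $M_{\mathbf c}(x)$ lies in the convex hull of the outcomes of the $2^d$ reflected copies of $f_0$. These copies have the same worst ratio on an invariant set, and $\mathrm{SC}(x,\cdot)$ is convex. ∎

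Apply Lemma 7 to the set of all profiles and to the set of profiles for which $0$ is optimal. This proves Theorem 1(a).

For part (b), we need a form of consistency that survives sampling. The origin is optimal for $x$ exactly when
$$\Big|\sum_{i:\,x_i\ne0}x_i/|x_i|\Big|\le\#\{i:x_i=0\}.\tag{8}$$
Call $x$ *centered* if this inequality is strict. Call a rule *admissible* if it is SP, has ratio at most $\beta$ everywhere, and has ratio at most $\gamma$ on centered profiles.

**Lemma 8.** If admissible rules $f_N$ exist for infinitely many population sizes $N$, then for every $m\ge3$ there is an anonymous admissible rule for $m$ agents.

*Proof.* Enumerate the rational profiles in $E^m$. At stage $\ell\ge2$, apply (J3) to the first $\ell$ of them, with $\sigma=\delta=\eta=1/\ell$. Choose an available $N_\ell\ge\ell(B+1)$.

For $x\in E^m$, let $X_\ell(x)$ be the sampled profile with the bounded noise deleted. Use the same random choices for every $x$, and put $Z_\ell(x)=f_{N_\ell}(X_\ell(x))$.

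By (J1) and (J2), deleting the noise changes the outcome by at most $\sqrt d/\ell$. Also, each realization of $Z_\ell$ satisfies $|Z_\ell(x)-Z_\ell(x')|\le\sqrt d\max_i|x_i-x_i'|$. Hence the variance of $Z_\ell(x)$ tends to $0$ for rational $x$, and then for all $x$.

The means $\mathbb EZ_\ell$ are anonymous and obey the same Lipschitz bound. They are bounded at each $x$, uniformly in $\ell$, because
$$N|f_N(X)|\le\mathrm{SC}(X,f_N(X))+\mathrm{SC}(X,0)\le(\beta+1)\sum_k|X_k|.$$
By Arzelà–Ascoli, a subsequence converges to an anonymous rule $h$. Along it, $Z_\ell(x)\to h(x)$ in probability for every $x$.

Each realization of $Z_\ell$ is SP. Indeed, change the copies of $x_i$ one at a time, and chain the incentive inequalities for the true location $x_i$. These inequalities pass to the limit, so $h$ is SP.

In probability, the fraction of copies of each $x_i$ in $X_\ell(x)$ tends to $1/m$, while the remaining reports have number and total norm $o(N_\ell)$. Hence
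$$\mathrm{SC}(X_\ell(x),y)/N_\ell\to\mathrm{SC}(x,y)/m$$
in probability, uniformly for bounded $y$. This transfers the bound $\beta$ to $h$.

If $x$ is centered, the same counts show that $X_\ell(x)$ is centered with probability tending to $1$. This transfers the bound $\gamma$. ∎

*Proof of Theorem 1(b).* The centered profiles form an invariant set. By Lemmas 7 and 8, for every $m\ge3$ some $M_{\mathbf c^m}$ is admissible for $m$ agents. Choose a subsequence of the factorials along which $\mathbf c^m\to\mathbf c\in[0,1]^d$.

Place $q_j-1$ of the $m$ agents at $e_j$ and the rest at $0$, where $q_j$ is the quota of $M_{\mathbf c^m}$. The outcome is $0$, so $q_j-1\le\beta(m-q_j+1)$. In the limit, $1+c_j\le\beta(1-c_j)$. Thus $c_j<1$.

Now fix any $n$ and $x\in E^n$, and let $y=M_{\mathbf c}(x)$. For rational $\varepsilon\in(0,1)$ and large $m$ in the subsequence, form a profile $x'\in E^m$ with a fraction $\varepsilon$ at $0$ and a fraction $(1-\varepsilon)/n$ at each $x_i$.

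For $t>0$, we have $y_j\ge t$ exactly when the fraction $\varphi$ of agents with $x_{ij}\ge t$ exceeds $(1+c_j)/2$. Only finitely many values of $\varphi$ occur. For small $\varepsilon$, the number $(1-\varepsilon)\varphi$ is strictly above this threshold if $\varphi$ is, and strictly below it otherwise. The same holds on the negative side. Hence $M_{\mathbf c^m}(x')=y$ for small $\varepsilon$ and large $m$.

If $0$ is optimal for $x$, then $x'$ is centered, by (8). Apply the two guarantees at $x'$ and let $\varepsilon\to0$. This gives both guarantees for $M_{\mathbf c}$ at $x$. ∎

## 6. Proof of Theorem 2

### A scalar calculation

For $0<p<1$ and $a=s^2$ with $0\le s<1$, define
$$\tau(p,a)=\frac{\sqrt a+(p-a)/(1-p)}{\sqrt{1-a}}=\frac{s+p}{1-p}\sqrt{\frac{1-s}{1+s}},\qquad\tau(p)=\max_{0\le a\le p}\tau(p,a).$$
The logarithmic derivative in $s$ is $1/(s+p)-1/(1-s^2)$. So the expression increases up to $s_*=(\sqrt{5-4p}-1)/2$ and then decreases. Moreover, $s_*^2\le p$ exactly when $p\ge1/4$.

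For $p\le1/4$, the maximum is at $a=p$, and $\tau(p)^2=p/(1-p)$. For $p\ge1/4$, it is at $a=s_*^2$, and the identity $1-p=s_*(1+s_*)$ gives
$$(1-p)^2(1+\tau(p)^2)=4s_*^3+s_*^2-2s_*+1.$$
In both cases, substitution yields
$$\sqrt{1+\tau(p)^2}=\Phi(1-2p).\tag{9}$$

### Necessity in part (a)

For each $d$, Theorem 1(b) supplies a vector $\mathbf c^{(d)}$. When $d=D^2$, some $D$ of its coordinates lie in an interval of length $1/D$. By compactness, there is $c\in[0,1]$ such that, for every $D$ and $\varepsilon>0$, some $\mathbf c^{(d)}$ has $D$ coordinates within $\varepsilon$ of $c$. We work in those coordinates and set all others to zero.

Take rationals $0<a\le p<1$, and choose $D$ with $aD$ an integer. Put
$$\tau=\tau(p,a),\quad\rho=\sqrt a+\frac{\sqrt{1-a}}{\tau},\quad\mu_0=\frac{p-a}{1-a},\quad\mu_1=\frac{1-p}{1-a}.$$
Then $\mu_0+\mu_1=1$ and $\mu_0=\mu_1(\tau\sqrt{1-a}-\sqrt a)$.

For a suitable $n$, place a fraction $\mu_0$ of the agents at $z=(1,\dots,1)/\sqrt D$. Spread the rest evenly over the points $\rho\mathbf 1_S/\sqrt{aD}$, where $S$ ranges over the coordinate sets of size $aD$. In each coordinate, a fraction $\mu_0+a\mu_1=p$ of the reports is positive and the rest are zero.

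Each point of the second kind is at distance $\Delta=\sqrt{1-a}\sqrt{1+\tau^2}/\tau$ from $z$. Therefore
$$\frac{\mathrm{SC}(x,0)}{\mathrm{SC}(x,z)}=\frac{\mu_0+\mu_1\rho}{\mu_1\Delta}=\sqrt{1+\tau^2}.$$
The unit vectors from $z$ to these reports have sum
$$n\mu_1\frac{\rho\sqrt a-1}{\Delta}\,z=-\frac{n\mu_0}{\sqrt{1+\tau^2}}\,z.$$
So $z$ is optimal, by (8) translated to $z$.

For small enough $\varepsilon$, the mechanism behaves as follows.

- If $p<(1+c)/2$ and the prediction is $0$, it returns $0$. Hence $\beta\ge\sqrt{1+\tau(p,a)^2}$.
- If $p<(1-c)/2$, it returns $0$ even with the correct prediction $z$. Hence $\gamma\ge\sqrt{1+\tau(p,a)^2}$.

Since $\tau(p,p)\to\infty$ as $p\to1$, the first bound forces $c<1$. Continuity and (9) now give $\beta\ge\Phi(-c)$ and $\gamma\ge\Phi(c)$.

### Sufficiency in part (a)

Fix $p\in(0,1)$ and put $\tau=\tau(p)$. There is $\lambda>0$ such that
$$\tau\sqrt{1-a}-\sqrt a\ge\lambda(p-a)\qquad(0\le a\le1).\tag{10}$$
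For $p\ge1/4$, take $\lambda=1/(1-p)$. This works because $\tau(p)$ maximizes $\tau(p,a)$ over all $a<1$.

For $p<1/4$, write $\sqrt p=\sin\theta$ and $\sqrt a=\sin\phi$, with $\theta<\pi/6$ and $0\le\phi\le\pi/2$. Take $\lambda=1/(\cos\theta\sin2\theta)$. Then (10) becomes $\sin(\theta-\phi)\,(\sin2\theta-\sin(\theta+\phi))\ge0$, and the two factors have the same sign in this range.

Let $y$ be the outcome of $M_{(c,\dots,c)}$, and let $z\ne y$ be a comparison point. Translate, scale and reflect so that $y=0$, $|z|=1$ and all $z_j\ge0$. Suppose that, in every coordinate with $z_j>0$, at most a fraction $p$ of the reports is positive. By the definition of the mechanism, this always holds with $p=(1+c)/2$. It holds with $p=(1-c)/2$ when $z$ is the prediction.

The numbers $a_i=\sum_{j:x_{ij}>0}z_j^2$ have average at most $p$. Also $\langle x_i,z\rangle\le|x_i|\sqrt{a_i}$, so $|x_i-z|^2\ge(|x_i|-\sqrt{a_i})^2+1-a_i$. Cauchy–Schwarz and (10) give
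$$\sqrt{1+\tau^2}\,|x_i-z|\ge|x_i|-\sqrt{a_i}+\tau\sqrt{1-a_i}\ge|x_i|+\lambda(p-a_i).$$
Summing over $i$ and using (9) gives robustness $\Phi(-c)$ and consistency $\Phi(c)$.

### Part (b)

Take $M_{\mathbf c}$ from Theorem 1(b), put $c=c_1$, and use the first two coordinates. For rational $p\in(0,1)$, place a fraction $p$ of the agents at $z=(p,0)$. Split the rest evenly between $(0,1-p)$ and $(0,p-1)$.

By (8), $z$ is optimal. The origin has ratio $\sqrt{p^2+(1-p)^2}/(1-p)$. The mechanism returns the origin with prediction $0$ when $p<(1+c)/2$, and with prediction $z$ when $p<(1-c)/2$. Letting $p$ approach these thresholds gives the two bounds. ∎

## 7. Proof of Theorem 3

Fix the prediction $0$. We may assume that the robustness is finite. The rule is then unanimous, so Theorem 4 makes it a phantom median. By unanimity, each coordinate has a phantom at $+\infty$ and one at $-\infty$.

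Suppose a second phantom in coordinate $j$ is positive. For small $t>0$, put $n-1$ agents at $te_j$ and one at $-te_j$. The prediction is optimal, with maximum distance $t$. The outcome has $j$-th coordinate at least $t$, so its ratio is at least $2$. The same argument applies to a second negative phantom.

Consistency below $2$ therefore forces the other $n-1$ phantoms to be $0$. So the rule projects the prediction onto the bounding box of the reports.

Let $z=(1,\dots,1)$. Put one agent at each of the $d$ points $z-e_j$, and the rest at $z+z/\sqrt d$. The outcome is $0$, with maximum distance $\sqrt d+1$. The point $z$ has maximum distance $1$. This proves the lower bound.

The upper bound is the planar argument of [A]. The optimal location lies in the convex hull of the reports, hence in their bounding box. Projecting the prediction onto this box therefore has consistency $1$. If the optimal maximum distance is $r$, every point of the box lies within $\sqrt d\,r$ of the optimal location. The triangle inequality gives robustness $1+\sqrt d$. ∎
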